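# False Consensus without a Public Record: Optimal Bounds for Arbitrary Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong and Schoenebeck showed that $n$ Bayesian agents in $\epsilon$-consensus leave at most $n\epsilon$ information unaggregated, provided that their signals are independent given the outcome and that they communicate by individual public announcements. We remove both hypotheses. For every prior and every form of communication, the unaggregated information is at most
$$\tau+40\sqrt{n\epsilon}\,\log k,$$
where $k$ is the number of outcomes and $\tau$ is the total correlation of the signals given the outcome. Together with the trivial bound $\log k$, this is optimal up to a universal constant for all $n,k\ge2$ and all $\epsilon$ and $\tau$. The coefficient of $\tau$ is exactly optimal. In particular, the bound $n\epsilon$ is false for private or mediated communication. For public announcements we prove the bound $\tau+n\epsilon$, and show that the agents only need to agree with one another rather than with an outsider.

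## 1 Introduction

Alice, Bob and Carol each have some evidence about who will win an election. Alice phones Bob. Bob has lunch with Carol. All three answer a survey and later read a summary of the responses. By the end of the week their forecasts nearly coincide, although nobody has heard everything that was said. Should they trust the common forecast?

We model only the final state of such a process.

**Definition 1.1 (General Communication).** The agents have a common prior over an outcome $W$, which takes at most $k\ge 2$ values, and signals $X=(X_1,\dots,X_n)$. After communicating, agent $i$ knows a random variable $Y_i$ that determines $X_i$. An *observer*, who may be an outsider or one of the agents, knows $Y_0$. The joint distribution is otherwise arbitrary. The beliefs are $p_i=\Pr[W\mid Y_i]$ for $0\le i\le n$, and the observer's *loss* is
$$\mathrm{Loss}(Y_0)=I(X;W)-I(Y_0;W).$$

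This covers networks, private messages, noisy channels, mediators, and agents who forget what they were told. We ask two questions.

1. If the beliefs are close, must the loss be small?
2. If so, what is the best possible bound?

Kong and Schoenebeck [13] treat their *Round Robin Protocol*. There the agents speak in turn, everyone hears every message, and each message is a function of the speaker's signal and the earlier messages. Let $\Pi$ be the history. Their main theorem says that if the signals are independent given $W$, and $I(X_i;W\mid\Pi)\le\epsilon$ for all $i$, then $\mathrm{Loss}(\Pi)\le n\epsilon$. The proof needs the signals to remain conditionally independent given $\Pi$, which fails for more general communication. They propose networks and wider classes of signals as directions for further work.

Dependence between the signals must have some cost, as a noisy form of the usual XOR example shows.

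**Example 1.2 (Noisy sum).** Let $W$, $X_1$ and $Z$ be independent elements of $\mathbb Z_k$, with $W$ and $X_1$ uniform. Let $X_2=W-X_1+Z$, and let any other signals be constant. Without communication all beliefs are uniform, yet the loss is $\log k-H(Z)$. This equals $I(X_1;X_2\mid W)$.

We answer both questions for every prior. Let $\tau$ be the total correlation of the signals given $W$, which for two agents is $I(X_1;X_2\mid W)$. If every agent's belief is within expected KL divergence $\epsilon$ of the observer's, the worst possible loss is
$$\Theta\Big(\min\big\{\log k,\ \tau+\sqrt{n\epsilon}\,\log k\big\}\Big).$$
The upper bound is Theorem 3.2, which needs only closeness in Hellinger distance. The lower bound is Theorem 3.5 together with Example 1.2. Thus, for conditionally independent signals and fixed $k$, a small value of $n\epsilon$ excludes false consensus however the agents communicated. Individual public announcements improve the rate from a square root to linear and remove the dependence on $k$. Theorem 3.8 proves this for every prior, and contains the theorem of [13] as a special case.

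**High Level Proof.** The observer draws a guess $W'$ from her belief. She cannot tell $(W,W')$ from $(W',W)$, and an agent who nearly agrees with her can hardly tell them apart either. So each signal is almost as informative about the guess as about the outcome. By subadditivity of entropy the same holds, up to $\tau$, for all the signals together. But the guess depends on the signals only through the observer's knowledge, so she must be well informed. The work lies in adding the $n$ errors without losing a factor of $\log n$ or $\log(1/\epsilon)$. We set aside exceptional pairs $(W,W')$, and on the other pairs we use a continuity estimate whose leading term scales with the information in each signal.

### 1.1 Related Work

The study of agreement goes back to Aumann [3]. Geanakoplos and Polemarchakis [12] showed that exchanging beliefs produces agreement, and Aaronson [1] bounded the time needed for approximate agreement.

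Apart from [13], the closest result is due to Mossel, Sly and Tamuz [15, Theorem 1]. For a binary outcome and conditionally independent signals, they show that *exact* agreement after any protocol implies full aggregation. Theorem 3.2 gives the optimal approximate form of their theorem, for any finite number of outcomes.

Frongillo, Neyman and Waggoner [11] consider two agents who share a transcript. Under their "rectangle substitutes" condition, $\epsilon$-agreement in squared distance implies $10\epsilon^{1/3}$-accuracy, and they also treat other Bregman divergences. Their hypothesis is different from ours. Collina et al. [10] show that agreement protocols compete with sums of bounded predictors of the two parties' features. Bateni et al. [5] bound the excess logistic loss of a particular sequential protocol on a network. Bedaywi et al. [6] design efficient protocols for games of low communication complexity. Our bound is not tied to a protocol, and it allows unbounded, even infinite, likelihood ratios.

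Several of our tools are standard. Exchanging the truth with a posterior sample is known as the Nishimori identity [16]. Hellinger distance is a familiar tool in information complexity [4]. Bounding the second moment of a log-likelihood ratio by the KL divergence is common in statistics (see, e.g., [8]). That public discussion cannot increase conditional dependence is a basic fact in secret key agreement [2, 14].

## 2 Preliminaries

All random variables take finitely many values, and logarithms are natural. We write $p^*=\Pr[W\mid X]$.

### 2.1 Substitutes and Near Substitutes

**Definition 2.1 (Conditional total correlation [17]).** Let
$$\tau=\sum_{i=1}^n H(X_i\mid W)-H(X\mid W)\ \ge 0 .$$
The signals are independent given $W$ exactly when $\tau=0$. As in [13], we then call them *substitutes*.

### 2.2 Information Theory Background

We use the standard properties of entropy $H$, mutual information $I$ and KL divergence $D$ [9]. The squared Hellinger distance is $h^2(p,q)=\sum_w(\sqrt{p(w)}-\sqrt{q(w)})^2$.

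**Fact 2.2.** The function $h$ is a metric and does not increase under marginalization. Its square is convex, is subadditive over product distributions, and satisfies $h^2(p,q)\le D(p\|q)$.

For numbers $a,R\ge0$ put $d(a,R)=a\log(a/R)-a+R\ge0$, with $d(0,R)=R$ and $d(a,0)=\infty$ for $a>0$. For distributions, $\sum_x d(p(x),q(x))=D(p\|q)$. Given weights $m_v>0$ and numbers $b_v\ge0$ with weighted mean $\bar b=\sum_v m_vb_v/\sum_v m_v$, put
$$\mathrm{Ent}(b)=\sum_v m_vb_v\log\frac{b_v}{\bar b}=\min_{R\ge0}\sum_v m_v\,d(b_v,R).$$
Since $d$ is jointly convex and homogeneous, $\mathrm{Ent}(b'+b'')\le \mathrm{Ent}(b')+\mathrm{Ent}(b'')$.

## 3 Consensus under General Communication

**Definition 3.1 ($\epsilon$-consensus).** The agents are in *$\epsilon$-consensus* with the observer if $\mathbb E\,D(p_i\|p_0)\le\epsilon$ for all $i$. Their *total disagreement* with the observer is
$$\Delta=\sum_{i=1}^n\mathbb E\,h^2(p_i,p_0).$$

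By Fact 2.2, $\epsilon$-consensus implies $\Delta\le n\epsilon$. If $Y_0=\Pi$ and $Y_i=(X_i,\Pi)$, then $\mathbb E\,D(p_i\|p_0)=I(X_i;W\mid\Pi)$, and we recover the $\epsilon$-MI consensus of [13]. If $Y_0=Y_j$, the definition says that everyone nearly agrees with agent $j$.

### 3.1 No False Consensus

**Theorem 3.2 (Consensus implies aggregation).** For every prior and every form of communication,
$$\mathrm{Loss}(Y_0)\le\tau+40\sqrt{\Delta}\,\log k .$$
In particular, $\epsilon$-consensus implies $\mathrm{Loss}(Y_0)\le\tau+40\sqrt{n\epsilon}\,\log k$.

We first set up notation. Conditionally on all the other variables, draw $W'$ from $p_0$. Given $Y_0$, the variables $W$ and $W'$ are independent and identically distributed.

For a pair of outcomes $e=(w,v)$, write $\bar e=(v,w)$, and let
$$m_e=\Pr[(W,W')=e]=m_{\bar e},\qquad L_e=\log(1/m_e).$$
We ignore pairs with $m_e=0$. Whenever $e$ and $w$ appear together, $w$ is the first coordinate of $e$.

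Let $a_e$ be the law of $X$ given $(W,W')=e$, and let $P_w$ be the law of $X$ given $W=w$. Their $i$th marginals are $a_{e,i}$ and $P_{w,i}$. Finally, let
$$\lambda_e=\sum_x a_e(x)\log\frac{P_w(x)}{\prod_iP_{w,i}(x_i)},\qquad\text{so that}\qquad \sum_e m_e\lambda_e=\tau .$$

**Lemma 3.3 (Properties of the guess).**

- **Near symmetry:** $\sum_i\sum_e m_e\,h^2(a_{e,i},a_{\bar e,i})\le4\Delta$.
- **Information budget:** for every $e$ we have $a_{e,i}\le P_{w,i}/m_e$ for all $i$, and
$$0\le\sum_iD(a_{e,i}\|P_{w,i})\le L_e+\lambda_e.$$

*Proof.* Let $\mu_i(x,w,v)$ be the law of $(X_i,W,W')$. Let $\sigma_i$ be the law obtained when the guess is drawn from $p_i$ instead of $p_0$. The two corresponding laws of $(Y_0,Y_i,W,\text{guess})$ are at squared Hellinger distance $\mathbb E\,h^2(p_i,p_0)$. Hence $h^2(\mu_i,\sigma_i)\le\mathbb E\,h^2(p_i,p_0)$.

Since $Y_i$ determines $X_i$,
$$\sigma_i(x,w,v)=\mathbb E\big[\mathbf 1\{X_i=x\}\,p_i(w)\,p_i(v)\big],$$
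which is symmetric in $w$ and $v$. Put $\bar\mu_i(x,w,v)=\mu_i(x,v,w)$. The triangle inequality through $\sigma_i$ gives $h^2(\mu_i,\bar\mu_i)\le4\,\mathbb E\,h^2(p_i,p_0)$. The left side equals $\sum_em_eh^2(a_{e,i},a_{\bar e,i})$, because $m_e=m_{\bar e}$. Summing over $i$ proves near symmetry.

Next, $m_ea_e(x)\le\Pr[W=w,X=x]\le P_w(x)$. This gives the bound on the marginals, and also $D(a_e\|P_w)\le L_e$. By subadditivity of entropy,
$$\sum_iD(a_{e,i}\|P_{w,i})\le D\Big(a_e\,\Big\|\prod_iP_{w,i}\Big)=D(a_e\|P_w)+\lambda_e\le L_e+\lambda_e.\qquad\square$$

We also need an elementary estimate, which is proved in Appendix A.

**Lemma 3.4 (Continuity).** Let $m_v>0$ satisfy $\sum_vm_v\le1$, and put $L_v=\log(1/m_v)$. Let $a_v,b_v,R\ge0$ with $a_v\le R/m_v$, and put $s_v=|\sqrt{a_v}-\sqrt{b_v}|$. Then
$$\mathrm{Ent}(b)\le\sum_vm_v\Big[d(a_v,R)+3s_v\sqrt{(2+L_v)\,d(a_v,R)}+\big(9+\tfrac43L_v\big)s_v^2\Big].$$

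*Proof of Theorem 3.2.* The loss is at most $\log k$, so we may assume $\Delta<1/1600$. Fix $\delta\in(\Delta,1/1600]$ and put $T=\log(k^2/\delta)$. Call a pair $e$

- *rare* if $L_e>T$;
- *heavy* if it is not rare and $\lambda_e+\lambda_{\bar e}>2(L_e+1)$;
- *regular* otherwise.

Each class is closed under $e\mapsto\bar e$. Let $A$ denote both the set of regular pairs and the event $(W,W')\in A$.

*Step 1: reduction to single agents.* By data processing, $I(X;W')\le I(Y_0;W')=I(Y_0;W)$. Therefore
$$\mathrm{Loss}(Y_0)\le H(X\mid W')-H(X\mid W).$$

Let $J=(W,W')$ outside $A$, and let $J=\bot$ on $A$. Since $t\log(1/t)\le1-t$, we have $H(J)\le\sum_{e\notin A}m_e(L_e+1)$. We use $H(X\mid W')\le H(J)+H(X\mid W',J)$, and subadditivity of entropy on $A$, to get
$$H(X\mid W')\le\sum_{e\notin A}m_e\big(L_e+1+H(a_e)\big)+\Pr[A]\sum_iH(X_i\mid W',A).$$

On the other hand, $H(X\mid W)=\sum_em_e\sum_xa_e(x)\log(1/P_w(x))$. The inner sum is at least $H(a_e)$, and we use this for $e\notin A$. For $e\in A$ we use that it equals
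$$\sum_i\big[H(a_{e,i})+D(a_{e,i}\|P_{w,i})\big]-\lambda_e .$$
Subtracting, and recalling that $\sum_em_e\lambda_e=\tau$, we obtain
$$\mathrm{Loss}(Y_0)\le\tau+\sum_{e\notin A}m_e(L_e+1-\lambda_e)+\sum_iG_i,\tag{1}$$
where
$$G_i=\Pr[A]\,I(X_i;W\mid W',A)-\sum_{e\in A}m_eD(a_{e,i}\|P_{w,i}).$$

*Step 2: the exceptional pairs.* Averaging the terms for $e$ and $\bar e$ shows that the heavy pairs contribute at most $0$ to the middle sum in (1).

For a rare pair, $-\lambda_e\le L_e$ by the information budget. There are at most $k^2$ rare pairs, each has $m_e<\delta/k^2$, and $m(2\log(1/m)+1)$ is increasing on $(0,1/2]$. Hence
$$\sum_{e\notin A}m_e(L_e+1-\lambda_e)\le\delta(2T+1).\tag{2}$$

*Step 3: the regular pairs.* Fix an agent $i$, an outcome $w$ and a value $x$ of $X_i$. Apply Lemma 3.4 on the index set $\{v:(w,v)\in A\}$, with
$$m_v=m_{(w,v)},\qquad a_v=a_{(w,v),i}(x),\qquad b_v=a_{(v,w),i}(x),\qquad R=P_{w,i}(x).$$
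Its hypothesis holds by the information budget.

Since $m$ and $A$ are symmetric, $\bar b=\Pr[X_i=x\mid W'=w,A]$. So the sum of $\mathrm{Ent}(b)$ over $w$ and $x$ is $\Pr[A]\,I(X_i;W\mid W',A)$. The terms $m_vd(a_v,R)$ sum to the quantity subtracted in $G_i$.

Now sum over $i$ as well. Cauchy–Schwarz, near symmetry, and the bound $L_e\le T$ on $A$ give
$$\sum_iG_i\le3\sqrt{4\delta V}+4\delta\big(9+\tfrac43T\big),\qquad V=\sum_{e\in A}m_e(2+L_e)\sum_iD(a_{e,i}\|P_{w,i}).\tag{3}$$

To bound $V$, apply the information budget and average the terms for $e$ and $\bar e$. Regular pairs are not heavy, so
$$V\le\sum_{e\in A}m_e(2+L_e)(2L_e+1)\le2\sum_em_e\big(L_e+\tfrac54\big)^2\le2\big(2\log k+\tfrac54\big)^2\le32\log^2k.$$
The third inequality is Jensen's: the function $(\log t+\frac54)^2$ is increasing and concave for $t\ge1$, and $\sum_em_e\cdot(1/m_e)\le k^2$.

*Step 4: conclusion.* Combining (1), (2) and (3),
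$$\mathrm{Loss}(Y_0)\le\tau+34\sqrt\delta\,\log k+\delta\big(37+\tfrac{22}3T\big).$$
The ratio of the last term to $\sqrt\delta\log k$ is at most
$$\sqrt\delta\left(\frac{44}3+\frac{37+\frac{22}3\log(1/\delta)}{\log2}\right).$$
This expression is increasing on $(0,1/1600]$ and is less than $4$ at $\delta=1/1600$. Letting $\delta\downarrow\Delta$ completes the proof. $\square$

### 3.2 The Bound Is Optimal

A single announcement by a mediator is enough to force both the square root and the factor $\log k$.

**Theorem 3.5 (Lower bound).** There is a universal $c>0$ with the following property. For all $n,k\ge2$ and $\epsilon>0$, there are substitutes $X_1,\dots,X_n$ and a randomized function $M$ of $X$ such that, with $Y_0=M$ and $Y_i=(X_i,M)$,

- **Consensus:** $\mathbb E\,D(p_i\|p_j)\le\epsilon$ for all $1\le i\le n$ and $0\le j\le n$;
- **Loss:** $\mathrm{Loss}(Y_j)\ge c\min\{1,\sqrt{n\epsilon}\}\log k$ for all $0\le j\le n$.

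In the construction, each agent nominates some outcomes and the mediator publishes the tallies. With a small probability $\eta$, a tally of two is published as one. This hides information of order $\eta\log k$. An agent's own nominations change her odds only by a factor $1+O(\eta)$, so the disagreement is of order $\eta^2$.

*Proof.* Put $\eta=\frac12\min\{1,\sqrt{n\epsilon}\}$ and $r=4\sqrt{k-1}$. Let $W$ be uniform on $\{1,\dots,k\}$. The signal $X_i$ consists of bits $X_i(1),\dots,X_i(k)$. Given $W$, all $nk$ bits are independent. The odds of $X_i(w)=1$ against $X_i(w)=0$ are $1/n$ if $w=W$, and $1/(nr)$ otherwise.

Let $N(w)=\sum_iX_i(w)$. Set $M(w)=N(w)$, except that each value $2$ is independently replaced by $1$ with probability $\eta$.

*The beliefs.* Consider a coordinate $w$ whose bits have odds $z$. A given pattern with $t$ ones has probability $z^t/(1+z)^n$. Hence, for $t\ne1$, the probability of observing $M(w)=t$, with or without a specified value of $X_i(w)$, is proportional to $z^t/(1+z)^n$ as a function of $z$. For $M(w)=1$ it is proportional to $z(1+\eta\gamma z)/(1+z)^n$, where
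$$\gamma=\begin{cases}(n-1)/2&\text{if only }M(w)\text{ is observed},\\ n-1&\text{if }X_i(w)=1\text{ is also observed},\\ (n-2)/2&\text{if }X_i(w)=0\text{ is also observed}.\end{cases}$$
The coordinates are independent given $W$. So Bayes' rule gives $p^*(w)\propto r^{N(w)}$ and $p_j(w)\propto r^{M(w)}g_j(w)$. Here $g_j(w)=1$ if $M(w)\ne1$, and otherwise
$$g_j(w)=\frac{1+\eta\gamma/n}{1+\eta\gamma/(nr)}\in[1,1+\eta].$$

*Consensus.* Let $\psi(t)=\log t+1/t-1\ge0$. For $t\in[1/(1+\eta),1+\eta]$ we have $\psi(t)\le\eta^2/2$. If $p\propto f$ and $p'\propto f'$ with $f,f'>0$, then
$$D(p\|p')=\mathbb E_p\log(f/f')+\log\mathbb E_p(f'/f)\le\mathbb E_p\,\psi(f/f').\tag{4}$$

Let $S_i=\{w:X_i(w)=1\}$. Then $\mathbb E\,p_i(S_i)=\Pr[W\in S_i]=1/(n+1)$. For two agents $i$ and $j$, the functions $g_i$ and $g_j$ coincide outside $S_i\cup S_j$, and $p_i\le(1+\eta)^2p_j\le4p_j$. By (4),
$$\mathbb E\,D(p_i\|p_j)\le\frac{\eta^2}2\,\mathbb E\big[p_i(S_i)+4p_j(S_j)\big]\le\frac{5\eta^2}{2n}\le\epsilon .$$

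For the outsider, let $\rho$ be the distribution given by the formula for $p_j$ with $\gamma=(n-2)/2$ in every coordinate. It is a function of $M$, and $p_0=\mathbb E[p_i\mid M]$. Therefore $\mathbb E\,D(p_i\|p_0)\le\mathbb E\,D(p_i\|\rho)$. The weights of $p_i$ and $\rho$ coincide outside $S_i$, so (4) bounds this by $\eta^2/(2n)\le\epsilon$.

*Loss.* Given $(X,M)$, the outcome has law $p^*$, which has full support. Hence $\mathbb E[p_j(W)/p^*(W)]=1$, and
$$\mathrm{Loss}(Y_j)=\mathbb E\log\frac{p^*(W)}{p_j(W)}=\mathbb E\,\psi\Big(\frac{p^*(W)}{p_j(W)}\Big).$$

Consider the event that $N(W)=2$, $M(W)=1$, and $N(w)\ne2$ for all $w\ne W$. Its probability is at least
$$\eta\binom n2\frac{n^{-2}}{(1+1/n)^n}\Big(1-\frac{k-1}{2r^2}\Big)\ge\frac{\eta}{4\exp(1)}\cdot\frac{31}{32}\ge\frac\eta{12}.$$
On this event the weight of $W$ in $p_j$ is at most $2r$, and the weight of each $w\ne W$ is at least $r^{N(w)}$. Put $B=\sum_{w\ne W}r^{N(w)}\ge k-1$. Then
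$$\frac{p^*(W)}{p_j(W)}\ge\frac{1+B/(2r)}{1+B/r^2}\ge\frac{16+2\sqrt{k-1}}{17}=:t_k>1,$$
where we used that the middle expression increases with $B$.

Since $\psi$ is nonnegative and increases on $[1,\infty)$, we get $\mathrm{Loss}(Y_j)\ge\eta\,\psi(t_k)/12$. The ratio $\psi(t_k)/\log k$ is positive for every $k\ge2$ and tends to $1/2$. It is therefore bounded below by a positive constant. $\square$

**Corollary 3.6 (The worst case).** Let $n,k\ge2$ and $\epsilon,t\ge0$. Over all priors with $\tau\le t$ and all communication that ends in $\epsilon$-consensus, the supremum of the loss is
$$\Theta\big(\min\{\log k,\ t+\sqrt{n\epsilon}\log k\}\big),$$
with universal constants.

*Proof.* Theorem 3.2 and the trivial bound give the upper bound. Example 1.2, with suitable noise, has exact consensus and loss $\tau=\min\{t,\log k\}$. The larger of this loss and the loss in Theorem 3.5 gives the lower bound. $\square$

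**Remark 3.7 (Private messages suffice).** For $n\ge3$ the mediator can be removed. By [7], three or more parties with private channels and private coins, who follow the protocol, can compute any function of their inputs so that the law of each single party's view depends only on her input and the output. Decrease $\eta$ to a power of two, which at most halves $c$. Generate the mediator's coins as the XOR of private random strings, and let the agents compute $M$ in this way. Each agent's final belief is then $\Pr[W\mid X_i,M]$.

### 3.3 Public Announcements

In the Round Robin Protocol the linear rate holds for every prior. The observer may also know some of the signals.

**Theorem 3.8 (Linear rate).** Let $\Pi$ be the history of a Round Robin Protocol. Let $Y_i=(X_i,\Pi)$, and let $Y_0=(X_S,\Pi)$ for some set $S$ of agents. Then
$$\mathrm{Loss}(Y_0)\le\tau+\sum_{i\notin S}\mathbb E\,D(p_i\|p_0).$$

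Taking $S=\emptyset$ and $\tau=0$ gives the main theorem of [13]. Taking $S=\{j\}$ shows that if the agents are within $\epsilon$ of one another, each has loss at most $\tau+(n-1)\epsilon$, however far their beliefs are from the outsider's.

Neither coefficient can be lowered. Equality holds in Example 1.2. It also holds when nobody speaks, $S=\emptyset$, and the signals are independently noised copies of $n$ independent coordinates of $W$.

*Proof.* Let $\tau_\Pi=\sum_iH(X_i\mid W,\Pi)-H(X\mid W,\Pi)$. Appending a message $U$ from agent $j$ to a history $\Pi$ lowers both $H(X_j\mid W,\Pi)$ and $H(X\mid W,\Pi)$ by exactly $H(U\mid W,\Pi)$. It does not raise the other terms. By induction, $\tau_\Pi\le\tau$.

Let $\pi=\Pr[W\mid\Pi]$ and $K=\sum_wp_i(w)p_0(w)/\pi(w)$, where the sum is over the support of $\pi$. By concavity of the logarithm,
$$D(p_i\|p_0)\ge D(p_i\|\pi)-\log K .$$
If $X_i$ and $Y_0$ were drawn independently given $\Pi$, then $K$ would have mean $1$. So Jensen's inequality gives
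$$\mathbb E\log K-I(X_i;Y_0\mid\Pi)=\mathbb E\log\frac{K\,\Pr[X_i\mid\Pi]\Pr[Y_0\mid\Pi]}{\Pr[X_i,Y_0\mid\Pi]}\le0,$$
where the probabilities are evaluated at the realized values. Thus
$$\mathbb E\,D(p_i\|p_0)\ge I(X_i;W\mid\Pi)-I(X_i;Y_0\mid\Pi)=H(X_i\mid Y_0)-H(X_i\mid W,\Pi).$$

Now sum over $i\notin S$. Subadditivity gives $\sum_{i\notin S}H(X_i\mid Y_0)\ge H(X\mid Y_0)$. It also gives
$$\sum_{i\notin S}H(X_i\mid W,\Pi)\le\tau_\Pi+H(X\mid W,\Pi)-H(X_S\mid W,\Pi)=\tau_\Pi+H(X\mid W,Y_0).$$
So the sum is at least $I(X;W\mid Y_0)-\tau$. Since $Y_0$ is a function of $X$, this equals $\mathrm{Loss}(Y_0)-\tau$. $\square$

## 4 Consequences for Prediction Markets

Under the logarithmic market scoring rule, a trader who moves the price from $q$ to her belief $p$ expects to earn $D(p\|q)$. Kong and Schoenebeck [13] use this to read their theorem as a bound on the profit available to a coalition, when all traders know the whole trading history. Theorem 3.2 gives such a bound when traders see only the current price, however that price was formed.

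**Corollary 4.1 (Coalition profit).** Let the price $q$ be any randomized function of $X$. Suppose that no trader, knowing only her signal and $q$, can earn more than $\epsilon$ in expectation with a single trade. Then the traders together can earn at most $\tau+\epsilon+40\sqrt{n\epsilon}\log k$ in expectation by pooling their signals.

*Proof.* Take $Y_0=q$ and $Y_i=(X_i,q)$, and let $\kappa=\mathbb E\,D(p_0\|q)$. Trader $i$ can earn $\mathbb E\,D(p_i\|q)=\mathbb E\,D(p_i\|p_0)+\kappa$. So $\kappa\le\epsilon$, and the agents are in $\epsilon$-consensus. The coalition's optimal profit is $\mathbb E\,D(p^*\|q)=\mathrm{Loss}(Y_0)+\kappa$. Apply Theorem 3.2. $\square$

The price $q=\Pr[W\mid M]$ from Theorem 3.5 shows that the order $\sqrt{n\epsilon}\log k$ is attained by substitutes whenever $n\epsilon\le1$.

## 5 Conclusion and Discussion

We have determined, up to a universal constant, how much information an approximate consensus can leave unaggregated when communication is unrestricted. Dependence between the signals costs at most $\tau$. Disagreement costs order $\sqrt{n\epsilon}\log k$ in the worst case, and at most $n\epsilon$ under individual public announcements.

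We have not optimized the constant $40$. The term $\tau$ is tight in the worst case, but it is pessimistic for priors in which agents simply share evidence, and a finer measure of dependence could separate such priors from Example 1.2. Our proofs use Shannon entropy, so they do not give optimal rates for other scoring rules.

## References

1. S. Aaronson. The complexity of agreement. *STOC*, 2005.
2. R. Ahlswede and I. Csiszár. Common randomness in information theory and cryptography I: Secret sharing. *IEEE Trans. Inf. Theory*, 1993.
3. R. Aumann. Agreeing to disagree. *Annals of Statistics*, 1976.
4. Z. Bar-Yossef, T. S. Jayram, R. Kumar and D. Sivakumar. An information statistics approach to data stream and communication complexity. *JCSS*, 2004.
5. M. Bateni, Z. Hadizadeh, M. Hajiaghayi, M. JafariRaviz and S. Taherijam. Networked information aggregation for binary classification. arXiv:2605.01082.
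6. M. Bedaywi, S. Emmons, N. Haghtalab and S. Russell. Computationally efficient collaborative communication via regularity-based coarsening. arXiv:2608.05327.
7. M. Ben-Or, S. Goldwasser and A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. *STOC*, 1988.
8. L. Birgé and P. Massart. Minimum contrast estimators on sieves: exponential bounds and rates of convergence. *Bernoulli*, 1998.
9. T. Cover and J. Thomas. *Elements of Information Theory*, 2nd edition. Wiley, 2006.
10. N. Collina, I. Globus-Harris, S. Goel, V. Gupta, A. Roth and M. Shi. Collaborative prediction: Tractable information aggregation via agreement. arXiv:2504.06075.
11. R. Frongillo, E. Neyman and B. Waggoner. Agreement implies accuracy for substitutable signals. arXiv:2111.03278.
12. J. Geanakoplos and H. Polemarchakis. We can't disagree forever. *Journal of Economic Theory*, 1982.
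13. Y. Kong and G. Schoenebeck. False consensus, information theory, and prediction markets. *ITCS*, 2023. arXiv:2206.02993.
14. U. Maurer. Secret key agreement by public discussion from common information. *IEEE Trans. Inf. Theory*, 1993.
15. E. Mossel, A. Sly and O. Tamuz. From agreement to asymptotic learning. arXiv:1105.4765.
16. H. Nishimori. *Statistical Physics of Spin Glasses and Information Processing*. Oxford University Press, 2001.
17. S. Watanabe. Information theoretical analysis of multivariate correlation. *IBM J. Res. Dev.*, 1960.

## A Additional Proofs

*Proof of Lemma 3.4.* Write $b=b'+b''$, where $b'_v=\min\{b_v,4a_v\}$. By the properties of $\mathrm{Ent}$ in Section 2.2,
$$\mathrm{Ent}(b)\le\sum_vm_v\,d(b'_v,R)+\mathrm{Ent}(b'').$$

We bound the second term first. The identity
$$4(\sqrt{b_v}-\sqrt{a_v})^2-3(b_v-4a_v)=(\sqrt{b_v}-4\sqrt{a_v})^2$$
shows that $b''_v\le\frac43s_v^2$. The weights sum to at most $1$, so the weighted mean of $b''$ is at least $m_vb''_v$ for each $v$. Hence
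$$\mathrm{Ent}(b'')\le\sum_vm_vb''_vL_v\le\sum_vm_v\cdot\tfrac43L_vs_v^2 .$$

For the first term, fix $v$ and drop the subscript. It remains to show that
$$d(b',R)\le d(a,R)+3s\sqrt{(2+L)\,d(a,R)}+9s^2.\tag{5}$$
If $a=0$, then $b'=0$ and (5) is immediate. Otherwise $R>0$. Put $u=\log(a/R)\le L$. Expanding the definition of $d$ gives
$$d(b',R)=d(a,R)+(b'-a)u+d(b',a).$$

Since $b'$ lies between $a$ and $b$, and $b'\le4a$, we have $|b'-a|\le3\sqrt a\,s$. From $\log t\le t-1$ we get $d(b',a)\le(b'-a)^2/a\le9s^2$.

Finally, $|(b'-a)u|\le 3s\sqrt{au^2}$ and $d(a,R)=a(u-1+\exp(-u))$. So (5) follows from
$$u^2\le\big(2+\max\{u,0\}\big)\big(u-1+\exp(-u)\big).$$
For $u\le0$ this is the inequality $\exp(-u)\ge1-u+u^2/2$. For $u\ge0$, the right side minus the left side is $u-2+(2+u)\exp(-u)$. This vanishes at $0$ and has derivative $1-(1+u)\exp(-u)\ge0$. $\square$
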